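\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\on}{\operatorname}
\newcommand{\Ann}{\on{Ann}}
\newcommand{\KW}{\on{KW}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[Gelfand--Dickey equations for root stacks]{On the Gelfand--Dickey hierarchy in the Gromov--Witten theory of root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in an odd-dimensional smooth projective variety. For every $r\geq2$, we show that the total descendant potential of the $r$-th root stack satisfies the Hirota equations of the $r$-th Gelfand--Dickey hierarchy along each vanishing cycle of $D$. When $D$ is very ample and its vanishing cohomology is not of Hodge--Tate type, we solve these equations. In all genera, vanishing insertions then obey a Wick formula whose propagator is the genus zero two-point function of $r$-spin theory.
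\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Tseng and You \cite{TY18} proved that the Gromov--Witten invariants of the root stack $X_{D,r}$ become polynomial in $r$ for large $r$, with the relative invariants of $(X,D)$ as constant terms. Fan--Wu--You \cite{FWY} extended this to negative contact orders. In \cite{TY20}, the other coefficients are expressed through relative invariants of lower genus and invariants of $D$. The aim stated there is to find the structures which govern relative theory in higher genus. Virasoro operators for relative theory have since been constructed by Guo--Wu--You \cite{GWY}.

Another such structure is an integrable hierarchy. Hirota equations are known for several families of root stacks over $\PP^1$; see \cite{MT}, \cite{CvdL} and \cite{Mil}. These theories are semisimple. In higher dimension semisimplicity usually fails, and the twisted sectors contain the vanishing cohomology of $D$, which does not come from $X$. Vanishing insertions are a familiar difficulty. For complete intersections they are treated in genus zero by Hu \cite{Hu}, and in all genera by the algorithm of Arg\"uz--Bousseau--Pandharipande--Zvonkine \cite{ABPZ}.

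We study three questions about these insertions.

\begin{ques}\label{q1}
Is there an integrable hierarchy in the theory of $X_{D,r}$ when $\dim X>1$?
\end{ques}

\begin{ques}\label{q2}
How do invariants with vanishing insertions depend on the ages and on the powers of the descendant classes?
\end{ques}

\begin{ques}\label{q3}
Which relations are shared by all coefficients of the polynomial in $r$?
\end{ques}

\subsection{Orbifold invariants and Hirota equations}
Throughout, $X$ is a smooth complex projective variety of dimension $n+1$, where $n=2m$ is even, $D$ is a smooth divisor, and $r\geq2$. The state space of $X_{D,r}$ is
\[
H^*(X,\C)\oplus\bigoplus_{k=1}^{r-1}H^*(D,\C).
\]
We write $[\gamma]_k$ for the class $\gamma\in H^*(D,\C)$ in the sector of age $k/r$. The pairing of $[\gamma]_k$ with $[\gamma']_{r-k}$ is $\frac1r(\gamma,\gamma')$, where $(\gamma,\gamma')=\int_D\gamma\gamma'$. Invariants are normalized as in \cite{AGV} and \cite{TY20}, and $\bar\psi$ is the descendant class of the coarse curve. The total descendant potential is
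\[
Z(t)=\exp\sum_{g,N,\beta}\frac{\hbar^{g-1}q^\beta}{N!}\left\langle t(\bar\psi),\ldots,t(\bar\psi)\right\rangle^{X_{D,r}}_{g,N,\beta}.
\]
The coefficient of each monomial in $t$ and $q$ is a Laurent series in $\hbar$. For $j=k+rd$ with $1\leq k\leq r-1$ and $d\geq0$, put
\begin{equation}\label{times}
c_j=\frac{k(k+r)\cdots(k+rd)}{r^d},\qquad \phi_j(\gamma)=\sqrt\hbar\,c_j\,\bar\psi^d[\gamma]_k.
\end{equation}
Put $\phi_j=0$ when $r$ divides $j$.

Suppose that $D$ is a fiber of a flat family of divisors $\mathcal D\subset X\times B$ over a smooth connected curve. Suppose that $\mathcal D$ is smooth, that one fiber $D_0$ is smooth except for one ordinary double point, and that the other fibers are smooth. Transport the vanishing sphere to $D$, and multiply its Poincar\'e dual by $(\sqrt{-1})^m$. We call the resulting class $\delta\in H^n(D,\C)$ a \emph{vanishing cycle}. It satisfies $(\delta,\delta)=2$. If $D$ is very ample, the vanishing cycles of a Lefschetz pencil span
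\[
V=\ker\left(H^n(D,\C)\to H^{n+2}(X,\C)\right).
\]

Let $y=(y_1,y_2,\ldots)$ and $[z^{-1}]=(z^{-j}/j)_{j\geq1}$. The \emph{Hirota equation} for a series $G(y)$ is
\begin{equation}\label{hirota}
\on{Res}_z\,e^{2\sum_jy_jz^j}\,G\left(y-[z^{-1}]\right)dz=0,
\end{equation}
where $\on{Res}_z$ takes the coefficient of $z^{-1}dz$. A series $\tau(x)$ is a tau function of the KP hierarchy if $\tau(x+y)\tau(x-y)$ satisfies (\ref{hirota}). It is a tau function of the $r$-th Gelfand--Dickey hierarchy if it is also independent of $x_r,x_{2r},\ldots$.

For a series $G$ in $y$ and other variables, let
\[
\Ann(G)=\left\{P\in\C[\partial_{y_1},\partial_{y_2},\ldots]:\ (PG)|_{y=0}=0\right\}.
\]
Expanded in $y$, equation (\ref{hirota}) says that a certain list of operators lies in $\Ann(G)$. These operators are homogeneous when $y_j$ is given weight $j$.

Let $\tau_r$ be the total descendant potential of the $A_{r-1}$ singularity, normalized as in Section \ref{sec:line}. By Givental \cite[Theorem 1]{Giv03}, it is a tau function of the $r$-th Gelfand--Dickey hierarchy. By \cite{FSZ}, it is the partition function of Witten's $r$-spin theory up to a rescaling of variables. Put
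\[
\Ann_r=\Ann\big(\tau_r(x+y)\tau_r(x-y)\big).
\]

\subsection{Main results}
The first theorem answers Question \ref{q1}.

\begin{thm}\label{thm:hirota}
Let $\delta$ be a vanishing cycle of $D$. Let $t$ range over all descendant insertions whose twisted components are orthogonal to $\delta$. Then
\[
Z(t;y):=Z\Big(t+\sum_jy_j\phi_j(\delta)\Big)
\]
satisfies the Hirota equation \eqref{hirota}. More precisely,
\[
\Ann_r\subset\Ann\big(Z(t;y)\big).
\]
Equality holds when $X=\PP^1$ and $D$ consists of two points.
\end{thm}

No semisimplicity or positivity is assumed, and $r$ need not be large. By the last assertion, $\Ann_r$ is exactly the set of operators which give an equation for every $(X,D,\delta)$.

\begin{ex}\label{ex:first}
Write $\lla\cdots\rra$ for derivatives of $Z$ at $t$, so that disconnected curves of all genera are counted. The first KP operator is $\partial_{y_1}^4+3\partial_{y_2}^2-4\partial_{y_1}\partial_{y_3}$. For $r\geq4$ it gives
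\[
\hbar\,\lla[\delta]_1,[\delta]_1,[\delta]_1,[\delta]_1\rra+12\,\lla[\delta]_2,[\delta]_2\rra=12\,\lla[\delta]_1,[\delta]_3\rra.
\]
For $r=3$ the right side is absent. For $r=2$ the equation is
\[
\hbar\,\lla[\delta]_1,[\delta]_1,[\delta]_1,[\delta]_1\rra=6\,\lla[\delta]_1,\bar\psi[\delta]_1\rra.
\]
\end{ex}

We turn to Question \ref{q2}. The Grunsky coefficients $Y_{ij}$ of a Laurent series $p(z)=z+O(z^{-1})$ are defined by
\begin{equation}\label{grunsky}
\log\frac{p(z)-p(w)}{z-w}=\sum_{i,j\geq1}Y_{ij}\frac{z^{-i}w^{-j}}{ij}.
\end{equation}
In particular $p(z)=z-\sum_jY_{1j}z^{-j}/j$, so every $Y_{ij}$ is a polynomial in $Y_{11},Y_{12},\ldots$. For
\[
f=p^r+f_2p^{r-2}+\cdots+f_r,
\]
let $Y_{ij}(f)$ be the Grunsky coefficients of the solution of $f(p(z))=z^r$. These are the genus zero two-point functions of $r$-spin theory. The polynomials $Y_{11}(f),\ldots,Y_{1,r-1}(f)$ freely generate $\C[f_2,\ldots,f_r]$.

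\begin{thm}\label{thm:wick}
Suppose that $D$ is very ample and that $V$ is not purely of Hodge type $(m,m)$. Let $t$ range over the insertions whose twisted components are orthogonal to $V$. There is a unique linear map $\mathbb E$ from $\C[f_2,\ldots,f_r]$ to series in $t,q,\sqrt\hbar$ such that, for $y_j\in V$,
\begin{equation}\label{wick}
Z\Big(t+\sum_j\phi_j(y_j)\Big)=\mathbb E\Big[\exp\Big(\frac12\sum_{i,j}Y_{ij}(f)\,(y_i,y_j)\Big)\Big].
\end{equation}
Thus, for $\gamma_1,\ldots,\gamma_{2N}\in V$,
\[
\lla\phi_{j_1}(\gamma_1),\ldots,\phi_{j_{2N}}(\gamma_{2N})\rra
=\sum_{\pi}\Big(\prod_{\{a,b\}\in\pi}(\gamma_a,\gamma_b)\Big)\,\mathbb E\Big[\prod_{\{a,b\}\in\pi}Y_{j_aj_b}(f)\Big],
\]
where $\pi$ runs over the pairings of $\{1,\ldots,2N\}$.
\end{thm}

\begin{rmk}
Choose isotropic $\epsilon,\epsilon'\in V$ with $(\epsilon,\epsilon')=1$. For $1\leq k_i\leq r-1$, the theorem gives
\[
N!\,\mathbb E[Y_{1k_1}\cdots Y_{1k_N}]=\lla\phi_1(\epsilon'),\phi_{k_1}(\epsilon),\ldots,\phi_1(\epsilon'),\phi_{k_N}(\epsilon)\rra.
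\]
These values determine $\mathbb E$. Hence (\ref{wick}) removes every descendant from every vanishing insertion, by a rule independent of $X$, $D$, the genus and the degree.
\end{rmk}

For Question \ref{q3}, let $r$ be large. Take insertions $\bar\psi^a\gamma$ with $\gamma\in H^*(X)$, and insertions $\bar\psi^a[\gamma]_k$ and $r\bar\psi^a[\gamma]_{r-k}$ with $\gamma\in H^*(D)$ and $k\geq1$ fixed. By \cite[Theorem 3.5]{FWY}, each invariant with such insertions is a polynomial in $r$ for large $r$. Replacing the invariants by these polynomials, we write $Z=\sum_{i\geq0}r^iZ_i$. In this setting $\phi_j(\gamma)=\sqrt\hbar\,j[\gamma]_j$ for all $j\geq1$.

\begin{thm}\label{thm:coeff}
For every $i$ and every vanishing cycle $\delta$, the series $Z_i(t;y)$ satisfies \eqref{hirota}. Under the hypotheses of Theorem \ref{thm:wick}, each $Z_i$ has the form \eqref{wick}, with $Y_{ij}$ in place of $Y_{ij}(f)$, for a unique linear map $\mathbb E_i$ on $\C[Y_{11},Y_{12},\ldots]$.
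\end{thm}

The proof of Theorem \ref{thm:hirota} lowers the dimension. A degeneration moves $\delta$ into a quadric in $\PP^{n+1}$. A torus then localizes it to two points on a line. The normal weights of the line come in opposite pairs, and their contributions to the twisted sectors cancel. On the line, the part of the theory which is odd under exchanging the two points is the $A_{r-1}$ theory at a Chebyshev polynomial.

A genus zero precedent for universal equations attached to a vanishing sphere is the Lagrangian cubic equation of Biran--Membrez \cite{BM}. The case of the line is closely related to the bigraded Toda equations of \cite{MT} and \cite{CvdL}, which we do not use. The triangularity argument in Section \ref{sec:rel} follows Maulik--Pandharipande \cite{MP}. The relation between Grunsky coefficients and dispersionless Hirota equations is classical; see \cite{Teo}.

Our results have two limits. They do not cover divisors of odd dimension. They also do not compute $\mathbb E$; in particular, they do not compute the invariants without vanishing insertions.

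\section{The Hirota equations}

\subsection{Semisimple theories with an involution}
Let $\Omega$ be a semisimple cohomological field theory with unit on a space $H$, with $R$-matrix $R(z)$ and calibration $S(z)=1+S_1z^{-1}+\cdots$. By Givental's formula \cite{Giv01} and Teleman's theorem \cite{Tel}, its descendant potential is given, up to a constant factor, by
\begin{equation}\label{GT}
\begin{gathered}
Z_\Omega(t)=e^{(W(t,t)+\ell(t))/2\hbar}\mathcal A([St]_+),\qquad
\mathcal A(w)=\big(e^{\hbar\mathsf B(\partial,\partial)/2}\cT\big)(R^{-1}w),\\
\cT(w)=\prod_e\KW(\Delta_e\hbar;\,w_e+T_e).
\end{gathered}
\end{equation}
The notation is as follows.
\begin{itemize}
\item The variable $t\in H[z]$ is measured from the base point. The quadratic form $W$ is determined by $S$, and the bivector $\mathsf B$ by $R$. The linear form $\ell$ comes from the base point and the dilaton shift.
\item The product is over primitive idempotents $e$. We have $\Delta_e=1/(e,e)$ and $w=\sum w_ee$.
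\item $\KW$ is the descendant potential of a point, and $\sum T_ee=z(1-R^{-1})\mathbf 1\in z^2H[[z]]$.
\end{itemize}

Let $\sigma$ be an involution of $\Omega$ which fixes the base point and commutes with $R$ and $S$. Write $H=H^+\oplus H^-$ for its eigenspaces. Put $t=t^++\sqrt\hbar\,s$ with $s\in H^-[z]$, and define $\Ann(Z_\Omega)$ using the variables $s$.

\begin{lemma}\label{lem:compare}
The space $\Ann(Z_\Omega)$ depends only on $H^-$ with its pairing, on the lines $\C(e-\sigma e)\subset H^-$, and on the restrictions $R^-$ and $S^-$ to $H^-$.
\end{lemma}

\begin{proof}
Let $w_k$ denote any coordinate of the coefficient of $z^k$ in $w$. Call a series \emph{tame} if all of its monomials $\hbar^aw_{k_1}\cdots w_{k_N}$, where $a\in\frac12\mathbb Z$, satisfy $\sum k_i\leq3a+N$. Give such a monomial the weight $2a+N$. Since $\sum(2k_i+1)\leq3(2a+N)$, weights are nonnegative and there are finitely many monomials of each weight. The tame series form an integral domain containing $\cT$ and $\mathcal A$.

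The operators $\sqrt\hbar\,\partial/\partial w_k$ and the substitution $w\mapsto R^{-1}w$ preserve tameness and weight. Thus any power series in the former acts on tame series. A translation of the variables $w_k$ with $k\geq2$ is an automorphism of the ring of tame series. For all these operations, each coefficient of the output depends on finitely many coefficients of the input. Commutation relations can therefore be checked on monomials.

Let $P\in\C[\partial_s]$. The form $W$ and the bivector $\mathsf B$ split along $H^+\oplus H^-$, and $\ell$ vanishes on $H^-[z]$. The operations in (\ref{GT}) which involve only $H^+$ are invertible and commute with $P$. Hence $P\in\Ann(Z_\Omega)$ if and only if
\begin{equation}\label{PT}
(\widetilde P\cT)|_{w^-=0}=0,
\end{equation}
where $\widetilde P$ is a power series in the operators $\sqrt\hbar\,\partial/\partial w^-_k$ determined by $P$, $S^-$ and $R^-$.

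The translation $T$ is $\sigma$-invariant, so it can be removed from (\ref{PT}). So can the factors with $\sigma e=e$. For each remaining pair $\{e,\sigma e\}$, write
\[
w_e=\sqrt{\Delta_e}\,(v_e+\xi_e),\qquad w_{\sigma e}=\sqrt{\Delta_e}\,(v_e-\xi_e).
\]
Then $\xi_e$ is the coordinate along a vector of square $2$ in $\C(e-\sigma e)$, so it is determined up to sign by the given data. Let $K_l(v,\xi)$ be the part of weight $l$ of $\KW(\hbar;v+\xi)\KW(\hbar;v-\xi)$. It is even in $\xi$. What remains of $\cT$ is
\[
\sum_{(l_e)}\ \prod_{\{e,\sigma e\}}\Delta_e^{l_e/2}K_{l_e}(v_e,\xi_e).
\]
By the dilaton equation, applying $\partial/\partial v_{e,1}$ to this sum inserts the factor $\sqrt{\Delta_e}\,(l_e+\frac1{12})$. These derivatives commute with $\widetilde P$. Together with the total weight, they separate the terms of the sum. So (\ref{PT}) holds if and only if $\widetilde P\prod K_{l_e}(v_e,\xi_e)$ vanishes at $\xi=0$ for every $(l_e)$. This condition involves only the given data.
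\end{proof}

Suppose that $\Omega$ is homogeneous, with grading operator $\mu$ and with multiplication $U$ by the Euler field. Then $R=1+R_1z+\cdots$ is the unique solution of
\begin{equation}\label{Rrec}
[R_{l+1},U]=(l+\mu)R_l,\qquad l\geq0;
\end{equation}
see \cite[Section 8]{Tel}. Repeated eigenvalues of $U$ are allowed. Indeed, the case $l=0$ shows that the diagonal blocks of $\mu$ for the eigenspaces of $U$ vanish. The equations for $l-1$ and $l$ then determine the off-diagonal and diagonal blocks of $R_l$.

The calibration satisfies
\begin{equation}\label{Srec}
lS_l-[\mu,S_l]=US_{l-1}-S_{l-1}\rho.
\end{equation}
Here $\rho$ is the cup product with $c_1$ in Gromov--Witten theory, and $\rho=0$ for the $A_{r-1}$ singularity.

\subsection{The projective line}\label{sec:line}
The Frobenius manifold of the $A_{r-1}$ singularity is the space of polynomials $f=p^r+f_2p^{r-2}+\cdots+f_r$. Its tangent algebra at $f$ is $\C[p]/(f')$, and $U$ is multiplication by $f$. A flat basis is
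\[
\chi_k=\frac1k\frac{d}{dp}\big(f^{k/r}\big)_+,\qquad 1\leq k\leq r-1,
\]
where $+$ denotes the polynomial part. We have $\mu\chi_k=(\frac kr-\frac12)\chi_k$. The residue pairing of $\chi_k$ and $\chi_l$ is $1/r$ if $k+l=r$, and zero otherwise.

We obtain $\tau_r(x)$ from the descendant potential by substituting
\[
t=\sum_{j=k+rd}x_j\sqrt\hbar\,c_jz^d\chi_k.
\]
Givental uses $p^r/r$ in place of $p^r$. His times \cite[(4.2)]{Giv03} differ from ours by the factors $r^{j/r}$, and this rescaling preserves (\ref{hirota}). The potential may be expanded at any $f$ with nondegenerate critical points. The space $\Ann_r$ is independent of this choice, by analytic continuation.

Let $\cL$ be the root stack of $\PP^1$ along $D=\{0,\infty\}$. Let $\delta\in H^0(D)$ take the value $1$ at $0$ and $-1$ at $\infty$.

\begin{prop}\label{prop:line}
We have $\Ann(Z_{\cL}(t;y))=\Ann_r$.
\end{prop}

\begin{proof}
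After $Z_\cL$ is divided by its value at $t=y=0$, the coefficient of each monomial in $t,y,\sqrt\hbar$ is a polynomial in $q$, for dimension reasons. It suffices to prove the claim for each value $q\in\C^*$.

Let $\zeta_+$ and $\zeta_-$ be the units of the sectors of age $1/r$ at $0$ and $\infty$. The small quantum cohomology ring is
\[
\C[\zeta_+,\zeta_-]/(\zeta_+\zeta_--q,\ \zeta_+^r-\zeta_-^r);
\]
see also \cite{Ros}. To see this, note that for a map of degree $d$, the ages over each of $0$ and $\infty$ add up to $d/r$ modulo $\mathbb Z$. With the dimension constraint, this excludes quantum corrections to $\zeta_\pm^k$ for $k\leq r$. So $\zeta_\pm^k$ is the unit of a sector of age $k/r$ for $k<r$, and $\zeta_\pm^r=[\mathrm{pt}]/r$. Only the identity map contributes to $\zeta_+\zeta_-$.

This ring is semisimple, and $U$ is multiplication by $c_1=\zeta_+^r+\zeta_-^r$. The involution $\sigma$ exchanging $0$ and $\infty$ exchanges $\zeta_+$ and $\zeta_-$. The space $H^-$ has the basis $[\delta]_k=\zeta_+^k-\zeta_-^k$, for $1\leq k\leq r-1$.

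Now let $f$ be the Chebyshev polynomial defined by
\[
f(p)=\zeta^r+(q/\zeta)^r,\qquad p=\zeta+q/\zeta.
\]
Its critical points are nondegenerate. For $k\leq r$ we have $(f^{k/r})_+=\zeta^k+(q/\zeta)^k$. Hence
\[
\chi_k=\frac{\zeta^k-(q/\zeta)^k}{\zeta-q/\zeta},\qquad f'=r\,\frac{\zeta^r-(q/\zeta)^r}{\zeta-q/\zeta}.
\]
Let $p$ act on $H^-$ by $\zeta_++\zeta_-$. These formulas show that multiplication by $\zeta_+-\zeta_-$ is an isomorphism of $\C[p]$-modules
\[
\C[p]/(f')\longrightarrow H^-,\qquad\chi_k\longmapsto[\delta]_k.
\]

Compare the theory of $\cL$ with the direct sum of two copies of the $A_{r-1}$ theory at $f$, where $\sigma$ exchanges the copies. The potential of the sum is $\tau_r(x+y)\tau_r(x-y)$. Identify the anti-invariant spaces by $(\chi_k,-\chi_k)\mapsto[\delta]_k$. This preserves the pairing and $\mu$. It preserves $U$, which is $f(p)$ on both sides. It preserves the lines $\C(e-\sigma e)$, since these are the eigenlines of $p$.

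By (\ref{Rrec}), the two matrices $R^-$ agree. On $H^-$ we have $\rho=0$, and eigenvalues of $\mu$ differ by less than $1$. So the two matrices $S^-$ agree by (\ref{Srec}). Lemma \ref{lem:compare} completes the proof.
\end{proof}

\subsection{Virtual localization}
Take coordinates $a_1,b_1,\ldots,a_m,b_m,u,v$ on $\PP^{n+1}$. Let
\[
Q=\Big\{\sum_ia_ib_i+v^2=u^2\Big\},\qquad\cY=(\PP^{n+1})_{Q,r}.
\]
Let $\delta\in H^n(Q,\C)$ be the normalized class of the sphere on which $u=1$, $b_i=\bar a_i$ and $v\in\mathbb R$. The involution $\sigma:v\mapsto-v$ acts on $\cY$. The anti-invariant part of the state space is spanned by the $[\delta]_k$.

\begin{prop}\label{prop:quadric}
We have $\Ann_r\subset\Ann(Z_\cY(t;y))$.
\end{prop}

\begin{proof}
For $m=0$ this is Proposition \ref{prop:line}, so let $m>0$. Let $T=(\C^*)^m$ act with weights $\lambda_i$ on $a_i$, $-\lambda_i$ on $b_i$, and $0$ on $u,v$. The action lifts to $\cY$ and commutes with $\sigma$. We pass to a finite cover of $T$ when necessary.

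The fixed locus lies over the line $\{a=b=0\}$ and over the $2m$ coordinate points of the $a_i$ and $b_i$. The line meets $Q$ transversally in two points, so its preimage is $\cL$. Its normal bundle is
\[
N=\mathcal O(1)\otimes\bigoplus_i(\C_{\lambda_i}\oplus\C_{-\lambda_i}).
\]

Lift $t$ to a $\sigma$-invariant equivariant insertion, and $\delta$ to an anti-invariant class $\delta_T\in H^n_T(Q)$. Since $\sigma$ fixes the coordinate points, $\delta_T$ vanishes there. It takes opposite values $\pm c$ at the two points of $Q$ on the line. Localizing $\int_Q\delta_T^2=2$ gives
\begin{equation}\label{c2}
c^2=\prod_i(-\lambda_i^2).
\end{equation}

\emph{Step 1.} Let $Z^{\rm tw}_\cL$ be the potential of $\cL$ twisted by the inverse equivariant Euler class of $N$. We claim that every $P\in\Ann_r$ annihilates
\begin{equation}\label{twisted}
Z^{\rm tw}_\cL\Big(\xi+\sum_jy_j\phi_j(\delta_T)|_\cL\Big)
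\end{equation}
at $y=0$, for all $\sigma$-invariant descendant insertions $\xi$.

By the orbifold quantum Riemann--Roch theorem \cite[Theorem 1]{Tse}, $Z^{\rm tw}_\cL$ is obtained from $Z_\cL$, up to a constant factor, by quantizing a multiplication operator which preserves each sector. In this statement, the dilaton-shifted variables of the twisted theory are divided by the square root of the Euler class of the invariant part of $N$.

On a twisted sector, the stabilizer acts trivially on $N$, and the Euler class of $N$ is (\ref{c2}). So the division turns $\delta_T|_\cL$ into plus or minus the class $\delta$ of Proposition \ref{prop:line}. The sign is immaterial, as the potential is even in $y$. On such a sector, the logarithm of the multiplication operator is, up to sign,
\[
\sum_{\lambda\in\{\pm\lambda_i\}}\ \sum_{l\geq1}\frac{B_{2l}}{2l(2l-1)}\Big(\frac z\lambda\Big)^{2l-1}=0.
\]
Thus the quantized operator involves only untwisted variables, and commutes with $P$. The claim follows from Proposition \ref{prop:line}.

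\emph{Step 2.} We apply virtual localization \cite{GP}, \cite{Liu} to $\cY$. Consider a $T$-fixed stable map. A \emph{vertex} is a one-dimensional connected component of the preimage of $\cL$. A \emph{leg} is an irreducible component which does not map into $\cL$, and which either meets a vertex or has a marking over $\cL$.

The image of a leg is the closure of a one-dimensional orbit with a limit point in $\cL$. Exactly one of the coordinates $a_i,b_i$ is nonzero on such an orbit. So a leg covers a line from a point of $\cL$ to a coordinate point, and is branched only over the two ends.

A node between a leg and a vertex has nonzero smoothing weight. The same holds for a node at the outer end of a leg, because the tangent weights at a coordinate point lie in an open half-space. For example, at the coordinate point of $a_i$ they are $-\lambda_i$, $-2\lambda_i$ and $\pm\lambda_j-\lambda_i$ for $j\neq i$. Hence the nodes on legs persist in $T$-fixed families.

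Cut the curve at these nodes. Up to finite covers and automorphisms, each fixed locus is then a fiber product of three kinds of spaces:
\begin{itemize}
\item moduli spaces of stable maps to $\cL$, one for each vertex;
\item moduli spaces of legs;
\item a fixed locus parametrizing the rest of the curve, which is attached to the legs only over the coordinate points.
\end{itemize}
By the normalization sequence, the virtual class and the Euler class of the virtual normal bundle factor accordingly, with the usual factors at the nodes. Each vertex carries the virtual class of the twisted theory of $\cL$. All markings on the rest of the curve map to coordinate points, so its contribution is independent of $y$. We need no other description of it.

Fix the degree of a leg, its coordinate point, and the sector at its outer end. Since $\sigma$ preserves these data, it acts on the space of all such legs. It preserves the virtual class, the virtual normal bundle and the two cotangent lines. Expand the node factors in descendant classes, and push forward along the evaluation map at the inner end. The resulting classes on the inertia stack of $\cL$ are $\sigma$-invariant.

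Therefore a leg meeting a vertex contributes a $\sigma$-invariant descendant insertion at that vertex. If the inner end of a leg is a marking, then an insertion of $\delta_T$ there contributes zero.

It follows that the equivariant potential of $\cY$ is a linear combination of $\xi$-derivatives of (\ref{twisted}) at $\xi=t|_\cL$, with coefficients independent of $y$. The sum is finite for a given degree, power of $\hbar$ and monomial in $t,y$. By Step 1, it is annihilated at $y=0$ by $\Ann_r$. Its coefficients are polynomials in the $\lambda_i$, and we set $\lambda_i=0$.
\end{proof}

\subsection{Relative invariants of the local model}\label{sec:rel}
We use the degeneration formula of Abramovich--Fantechi \cite[Theorem 0.4.1]{AF}. For a simple degeneration of an orbifold to $\cY_1\cup_\cE\cY_2$, and insertions which extend over the family, its disconnected form is
\begin{equation}\label{deg}
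Z=\sum_\eta z_\eta\,\hbar^{\ell(\eta)}\,Z^{\cY_1/\cE}_\eta\,Z^{\cY_2/\cE}_{\eta^\vee}.
\end{equation}
Here $\eta$ is a partition of length $\ell(\eta)$ and size $|\eta|$, weighted by a basis of the state space of $\cE$. The partition $\eta^\vee$ has the dual weights, and $z_\eta$ is a nonzero rational number. A sum over splittings of the curve class is understood.

Let $\cE\subset\cY$ be the divisor over $\{u=0\}$. It is smooth, its state space is even, and its normal bundle $\mathcal O(1)$ is pulled back from the coarse space. The class $\delta$ is supported away from $\cE$. In this subsection $t$ ranges over descendants of $1$ and of the classes $[1]_k$.

\begin{prop}\label{prop:rel}
For every $\eta$, we have $\Ann_r\subset\Ann\big(Z^{\cY/\cE}_\eta(t;y)\big)$.
\end{prop}

\begin{proof}
Degenerate $\cY$ to $\cY\cup_\cE\cP$, where $\cP=\PP_\cE(\mathcal O(1)\oplus\mathcal O)$. Let $\cE_0\subset\cP$ be the section disjoint from the double locus. Let $s$ be any descendant insertion for $\cE$. Its pushforward to $\cY$ is orthogonal to the classes $[\delta]_k$, and specializes to an insertion supported on $\cE_0$. The insertions $\phi_j(\delta)$ specialize to the component $\cY$.

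Fix $P\in\Ann_r$, and put $A_\eta(t)=(PZ^{\cY/\cE}_\eta)|_{y=0}$. Proposition \ref{prop:quadric} and (\ref{deg}) give, in each total degree $d$,
\begin{equation}\label{triangular}
\sum_{|\eta|\leq d}z_\eta A_\eta(t)\,\hbar^{\ell(\eta)}Z^{\cP/\cE}_{\eta^\vee,d}(t,s)=0.
\end{equation}
The curves in $\cP$ project to curves of degree $d-|\eta|$ in $\cE$. By induction on $d$, we may assume that only the terms with $|\eta|=d$ remain. These involve fiber classes of $\cP$.

By taking the terms of lowest degree in $t$, we see that it suffices to prove that the series $\hbar^{\ell(\eta)}Z^{\cP/\cE}_{\eta^\vee,d}(0,s)$ with $|\eta|=d$ are linearly independent over $\C((\sqrt\hbar))$. Divide them by the common contribution of the connected components of degree zero. Every other connected component has a relative marking. So the quotients are power series in $\hbar$. Their values at $\hbar=0$ are nonzero multiples of
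\[
\prod_{(k,\gamma)\in\eta^\vee}J_{k,\gamma}(s),
\]
where $J_{k,\gamma}$ is the connected genus zero fiber class series with one relative marking, of contact order $k$ and weight $\gamma$.

Write $s=\sum_as_a\bar\psi^a$, and consider the linear term of $J_{k,\gamma}$. The corresponding two-pointed moduli space has relative virtual dimension $k$ over the inertia stack of $\cE$. Indeed, the pullback of $T_\cE$ to a genus zero curve in a fiber, with at most two orbifold markings, has no $H^1$. The insertion is $\bar\psi^as_a[\cE_0]$, so $s_a$ does not occur for $a<k-1$. For $a=k-1$, the fiber integral is a nonzero multiple of the invariant
\[
\langle\tau_{k-1}(\mathrm{pt})\mid(k)\rangle^{\PP^1/\infty}_0=\frac1{k!}
\]
of \cite{OP}. Thus, sector by sector, the term in $s_{k-1}$ is a nonzero multiple of the pairing of $s_{k-1}$ with $\gamma$.

The linear terms of the $J_{k,\gamma}$ are therefore linearly independent. So the $J_{k,\gamma}$ are algebraically independent, and the products above are linearly independent. Hence $A_\eta=0$.
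\end{proof}

\subsection{Proof of Theorem \ref{thm:hirota}}
Let $o\in D_0$ be the double point. By deformation invariance, we may take $D$ close to $D_0$. Make a base change of degree two, branched at $0$, with new parameter $u$. In suitable analytic coordinates near $o$, the family of divisors becomes
\[
\sum_ia_ib_i+v^2=u^2.
\]
Blow up the point $(o,0)$ in the product of $X$ with the base. The central fiber becomes $\on{Bl}_oX\cup\PP^{n+1}$. The strict transform of the family of divisors is smooth and transverse to all strata of the central fiber. It meets $\PP^{n+1}$ in $Q$. The $r$-th root stack along this strict transform is a simple degeneration of $X_{D,r}$ to
\[
\mathcal X_1\cup_\cE\cY,
\]
where $\mathcal X_1$ is a root stack over $\on{Bl}_oX$.

All insertions extend over a small disc in the base.
\begin{itemize}
\item Untwisted classes are pulled back from $X$. They restrict to multiples of $1$ on $\cY$.
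\item The space $D_0$ is obtained from $D$ by collapsing the vanishing sphere. So a class on $D$ orthogonal to $\delta$ comes from $D_0$. Its extension restricts to a multiple of $1$ on $Q$, since $Q$ maps to $o$.
\item The vanishing sphere specializes to the sphere in $Q\setminus\{u=0\}$. So $\delta$ extends to a class which restricts to zero on $\mathcal X_1$ and to $\delta$ on $\cY$.
\end{itemize}
The family maps to $X$, so (\ref{deg}) applies to each class $\beta\in H_2(X,\mathbb Z)$ separately. It expresses the coefficient of $q^\beta$ in $Z(t;y)$ as a finite linear combination of the series in Proposition \ref{prop:rel}, with coefficients independent of $y$. This proves the inclusion.

Since $\tau_r$ is a tau function, $\Ann_r$ contains all the operators arising from (\ref{hirota}). The last assertion is Proposition \ref{prop:line}.\qed

\begin{ex}
Let $r\geq4$, and take $\cL$ with $t=0$. The covers totally ramified over $0$ and $\infty$ give $\langle[\delta]_k,[\delta]_k\rangle_{0,2,k}=-2/k$. The genus zero invariants $\langle[\delta]_1,[\delta]_3\rangle$ vanish. After division by $Z(0)$, the coefficient of $\hbar^{-1}$ in Example \ref{ex:first} is the identity $3(-2q)^2+12(-q^2)=0$.
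\end{ex}

\section{The vanishing cohomology}

\subsection{Invariant solutions of the Hirota equation}
In this subsection $V$ is any complex vector space with a nondegenerate symmetric form. Let $G$ be a polynomial in vectors $y_1,y_2,\ldots\in V$. For $\delta\in V$ with $(\delta,\delta)=2$, decompose each $y_j$ along $\C\delta\oplus\delta^\perp$. We say that $G$ satisfies the Hirota equation \emph{along $\delta$} if it satisfies (\ref{hirota}) in the coefficients of $\delta$.

The next proof uses light-cone coordinates, as in the no-ghost theorem \cite{GT}.

\begin{prop}\label{prop:gauss}
Let $\dim V\geq3$. Suppose that $G$ is $O(V)$-invariant and satisfies the Hirota equation along some $\delta$. Then there is a unique linear functional $\mathbb E$ on $\C[Y_{11},Y_{12},\ldots]$ such that
\[
G=\mathbb E[\Gamma],\qquad\Gamma=\exp\Big(\frac12\sum_{i,j}Y_{ij}(y_i,y_j)\Big).
\]
If $G$ is independent of $y_r$, then $\mathbb E$ factors through the surjection onto $\C[f_2,\ldots,f_r]$ which sends $Y_{ij}$ to $Y_{ij}(f)$.
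\end{prop}

\begin{proof}
By invariance, $G$ satisfies the Hirota equation along every $\delta$ of square $2$.

We first check that $\Gamma$ does too. It is a product of a factor for $\delta^\perp$ and a factor for $\C\delta$. In scalar coordinates the latter is $\exp\sum Y_{ij}y_iy_j$. By (\ref{grunsky}),
\[
z^i-\sum_jY_{ij}\frac{z^{-j}}j=\Phi_i(p(z)),\qquad\exp\sum_{i,j}Y_{ij}\frac{z^{-i-j}}{ij}=p'(z),
\]
where $\Phi_i$ is the $i$-th Faber polynomial. So the integrand of (\ref{hirota}) is $\Gamma\exp(2\sum y_i\Phi_i(p))\,dp$. Its coefficients are polynomial forms in $p$, and have no residue.

Choose isotropic vectors $\epsilon,\epsilon'$ with $(\epsilon,\epsilon')=1$. Let $V_0\neq0$ be their orthogonal complement, and write
\[
y_j=a_j\epsilon+b_j\epsilon'+v_j,\qquad v_j\in V_0.
\]
Let $\Sigma$ be the locus where $v=0$ and $b_2=b_3=\cdots=0$. On $\Sigma$ we have $\Gamma=\exp(b_1\sum_jY_{1j}a_j)$. Invariance under inverse scalings of $\epsilon$ and $\epsilon'$ shows that $G|_\Sigma$ is a polynomial in the products $b_1a_j$. So there is a unique $\mathbb E$ with $G=\mathbb E[\Gamma]$ on $\Sigma$. It vanishes in large weight, where $Y_{ij}$ has weight $i+j$. Hence $\mathbb E[\Gamma]$ is a polynomial.

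Put $F=G-\mathbb E[\Gamma]$, and suppose that $F\neq0$. For $\delta\in V_0$ of square $2$, let $\partial_j^\delta$ be the derivative in $v_j$ in the direction $\delta$. Infinitesimal invariance gives
\begin{align}
\sum_jb_j\partial_j^\delta F&=\sum_j(\delta,v_j)\,\partial_{a_j}F,\label{rot1}\\
\sum_ja_j\partial_j^\delta F&=\sum_j(\delta,v_j)\,\partial_{b_j}F.\label{rot2}
\end{align}
Let $F'$ be the nonzero part of $F$ of lowest degree $l$ in $b_2,b_3,\ldots$. We claim that $F'|_{v=0}=0$. For $l=0$ this holds because $F|_\Sigma=0$. For $l>0$, the part of (\ref{rot2}) of degree $l-1$ is
\[
\sum_{j\geq2}(\delta,v_j)\,\partial_{b_j}F'=0.
\]
Its linear term in $v$ gives $\partial_{b_j}F'|_{v=0}=0$ for all $j\geq2$, which proves the claim.

Let $F''$ be the nonzero part of $F'$ of highest degree in the $a_j$. The part of (\ref{rot1}) of degree $l$ is
\[
b_1\partial_1^\delta F'=\sum_j(\delta,v_j)\,\partial_{a_j}F'.
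\]
Hence $\partial_1^\delta F''=0$. Moreover, $F''$ satisfies the Hirota equation along $\delta$, since that equation does not involve $a$ or $b$.

Let $x_j$ be the coefficient of $\delta$ in $v_j$. The variable $x_1$ enters the Hirota equation for $F''$ only through $e^{2x_1z}$. Expanding in $x_1$, we find that
\[
e^{2\sum_{j\geq2}x_jz^j}F''(x-[z^{-1}])
\]
has no negative powers of $z$. The exponential is an invertible power series in $z$, and the other factor is a polynomial in $z^{-1}$. Therefore $F''(x-[z^{-1}])=F''(x)$ for all $z\neq0$.

The translations preserving a polynomial form a linear subspace, and the vectors $[z^{-1}]$ span any finite set of coordinates. So $F''$ is independent of $x$. Letting $\delta$ run over an orthogonal basis of $V_0$, we see that $F''$ is independent of $v$. But $F''|_{v=0}=0$, a contradiction. Thus $G=\mathbb E[\Gamma]$.

Finally, suppose that $G$ is independent of $y_r$. For all $j$,
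\[
0=\partial_r^\delta\partial_j^\delta G\big|_\Sigma=2\,\mathbb E\Big[Y_{rj}\exp\Big(b_1\sum_lY_{1l}a_l\Big)\Big].
\]
So $\mathbb E$ vanishes on the ideal generated by the $Y_{rj}$. Over any $\C$-algebra, the vanishing of all $Y_{rj}$ says that $z^r$ is a polynomial $f$ in $p(z)$. This polynomial is monic of degree $r$ with no term $p^{r-1}$, and every such polynomial determines a unique $p(z)$. The quotient by the ideal is therefore $\C[f_2,\ldots,f_r]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wick}}
Take a Lefschetz pencil containing $D$. We have $H^*(D,\C)=V\oplus V^\perp$. Monodromy acts irreducibly on $V$ and trivially on $V^\perp$. By Deligne \cite[Th\'eor\`eme 4.4.1]{Del}, its image in $O(V)$ is finite or Zariski dense.

Suppose that it is finite. The theorem of the fixed part, applied on a finite cover of the base, shows that the Hodge decomposition of $V$ is flat. By irreducibility $V$ has type $(m,m)$, contrary to the hypothesis. So the image is infinite and Zariski dense. Since it preserves a lattice, the intersection form on $V$ is indefinite. By the Hodge--Riemann relations, this forces $\dim V\geq3$.

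The smooth members of the pencil give a smooth family of root stacks. Its monodromy fixes $H^*(X)$ and the curve classes. By deformation invariance, the left side of (\ref{wick}) is $O(V)$-invariant. It is independent of $y_r$, and by Theorem \ref{thm:hirota} it satisfies the Hirota equation along a vanishing cycle.

Take the coefficient of a monomial in $t,q,\sqrt\hbar$, and then its part of a given weight in $y$. This is a polynomial with the same three properties. Applying Proposition \ref{prop:gauss} to each such polynomial gives $\mathbb E$ and proves (\ref{wick}). The formula for the correlators follows by differentiation.\qed

\section{The coefficients of the polynomial}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Fix one operator $P$ arising from (\ref{hirota}). It is independent of $r$ and involves finitely many $y_j$. For large $r$, all these indices satisfy $j<r$, so (\ref{times}) gives $\phi_j(\delta)=\sqrt\hbar\,j[\delta]_j$.

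The coefficient of a monomial in $t,q,\sqrt\hbar$ in $(PZ)|_{y=0}$ involves finitely many connected invariants. It is therefore a polynomial in $r$ for large $r$. By Theorem \ref{thm:hirota} this polynomial vanishes for all large $r$, so each of its coefficients vanishes. This proves (\ref{hirota}) for each $Z_i$.

Under the hypotheses of Theorem \ref{thm:wick}, the same argument shows that each $Z_i$ is $O(V)$-invariant. The first assertion of Proposition \ref{prop:gauss} then gives $\mathbb E_i$.
\end{proof}

\end{document}
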